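\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\midm}{\mathit{mid}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp displacement convexity on the discrete hypercube]
{Sharp displacement convexity and the curved Brunn--Minkowski inequality
on the discrete hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ollivier and Villani proved a Brunn--Minkowski inequality with curvature
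$1/(2N)$ for midpoints in $\{0,1\}^N$, and asked whether entropy is
displacement convex on this space. We prove that it is, up to an
unavoidable rounding term, along the $W_2$-optimal coupling of largest
entropy. We find the best curvature constant for every $N\geq2$; it equals
$4/(N+1)+O(N^{-3})$. Both facts come from a comparison theorem in which
Hamming spheres are extremal. We deduce the Brunn--Minkowski inequality
for $t$-midpoints, for all $t\in[0,1]$, with curvature $4/(N+1)$. This
value is asymptotically optimal.
\end{abstract}

\maketitle

\section*{Introduction}

On a complete Riemannian manifold with Ricci curvature bounded below by $K$,
the set $M_t$ of $t$-midpoints of two compact sets $A$ and $B$ cannot be
small. When $K\geq0$,
\[
\ln\vol M_t\geq(1-t)\ln\vol A+t\ln\vol B+\frac K2\,t(1-t)\,d(A,B)^2 .
\]
Behind this Brunn--Minkowski inequality lies a statement about measures:
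if mass is moved along geodesics according to a $W_2$-optimal coupling, its
entropy satisfies the same inequality, with $W_2$ in place of $d(A,B)$
\cite{CMS01,RS05}. This is displacement convexity, which Lott and Villani
\cite{LV09} and Sturm \cite{Stu06} adopted as the definition of a
curvature bound on a geodesic space.

Ollivier and Villani \cite{OV12} examined these statements on the
hypercube $\{0,1\}^N$. They obtained the Brunn--Minkowski inequality for
$t=1/2$ with $K=1/(2N)$, and left open both the other values of $t$ and
displacement convexity. Yancey \cite{Yan17} raised their constant by a
factor $1+\delta$, for some $\delta>0$ and large $N$. He also showed that
displacement convexity fails for certain optimal couplings, and left open
whether it holds for a well-chosen one. Meanwhile, positive curvature of
the hypercube was established for other interpolations, whose mass is not
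confined to midpoints \cite{EM12,GRST14,Sam22}.

Here we answer the two questions of \cite{OV12}, keeping their notion of
midpoint, and we determine the constant. The coupling to use is the optimal
coupling of largest entropy. Along it, the entropy gain is never smaller
than the gain between two concentric Hamming spheres. The curvature read
off from this comparison is about $4/N$, eight times the value in
\cite{OV12}.

\section{Statement of results}

\subsection{Brunn--Minkowski inequality for $t$-midpoints}

Throughout, $N\geq2$ and $X=\{0,1\}^N$. For $a,b\in X$ we put
\[
\begin{gathered}
D(a,b)=\{i:\ a_i\neq b_i\},\qquad d(a,b)=\#D(a,b),\\
[a,b]=\{x\in X:\ d(a,x)+d(x,b)=d(a,b)\}.
\end{gathered}
\]
For $t\in[0,1]$, a \emph{$t$-midpoint} of $a$ and $b$ is a point
$m\in[a,b]$ with $|d(a,m)-t\,d(a,b)|<1$. For $t=1/2$ this is the
definition of \cite{OV12}. Given nonempty $A,B\subset X$, let $M_t$ be the
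set of all $t$-midpoints of pairs in $A\times B$, and let $d(A,B)$ be the
least distance between a point of $A$ and a point of $B$. Our curvature
constant is
\[
K_N=\ln\Bigl(1+\frac1{\lfloor N/2\rfloor}\Bigr)
   +\ln\Bigl(1+\frac1{\lceil N/2\rceil}\Bigr).
\]
It equals $4\operatorname{artanh}\frac1{N+1}$ for even $N$ and
$2\operatorname{artanh}\frac2{N+1}$ for odd $N$. Hence $K_N>\frac4{N+1}$
and $K_N=\frac4{N+1}+O(N^{-3})$.

\begin{Thm}\label{thm:BM}
For all nonempty $A,B\subset\{0,1\}^N$ and all $t\in[0,1]$,
\[
\ln\#M_t\geq(1-t)\ln\#A+t\ln\#B+\frac{K_N}2\,t(1-t)\,d(A,B)^2 .
\]
For each fixed $t\in(0,1)$, any constant that can replace $K_N$ here is at
most $\frac4N\bigl(1+O_t(N^{-1/2}\ln N)\bigr)$.
\end{Thm}

When $d(A,B)$ is of order $N$, the optimal gain is no longer quadratic. We
state the result in the case where no parity issue arises;
Corollary~\ref{cor:PL} covers the general case.

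\begin{Thm}\label{thm:far}
Let $N=2n$ and let $1\leq s\leq n$ be an integer. If $d(A,B)\geq2s$, then
\[
\#M_{1/2}\geq\binom{2n}{n}\binom{2n}{n-s}^{-1}\sqrt{\#A\;\#B}.
\]
Equality holds for two antipodal points and $s=n$. For every $s$, the
bound is optimal up to a factor $\sqrt{2N}$.
\end{Thm}

\subsection{Displacement convexity}

Let $S(\mu)=-\sum_x\mu(x)\ln\mu(x)$ denote Shannon entropy. With this sign,
displacement convexity is a lower bound on the entropy of the
interpolating measure.

Since $t\,d(a,b)$ need not be an integer, we round it at random. For
$\theta\in[0,1)$ and an integer $r\geq0$, set
\[
k_\theta(r)=\lfloor tr+\theta\rfloor .
\]
If $\theta$ is uniform, $k_\theta(r)$ is $\lfloor tr\rfloor$ or
$\lceil tr\rceil$. Its mean is $tr$ and its variance is $v(tr)$, where
$v(y)=\{y\}(1-\{y\})\leq1/4$ and $\{y\}$ is the fractional part of $y$.
Let $\midm_t(a,b)$ be the law of a point chosen uniformly among the points
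of $[a,b]$ at distance $k_\theta(d(a,b))$ from $a$, with $\theta$ uniform.
This measure is carried by the $t$-midpoints of $a$ and $b$. For $t=1/2$
it is the uniform measure on midpoints used in \cite{OV12}.

Let $c:\{0,\dots,N\}\to\R$ be strictly increasing and strictly convex, and
let $\mu_0,\mu_1$ be probability measures on $X$. A coupling $\pi$ of
$\mu_0$ and $\mu_1$ is \emph{$c$-optimal} if it minimizes
$\iint c(d(a,b))\dd\pi$. For $c(r)=r^2$ the minimum is
$W_2(\mu_0,\mu_1)^2$. The $c$-optimal couplings form a compact convex set,
so exactly one of them has largest entropy. We call it the \emph{canonical
coupling} for $c$. It does not depend on $t$. We interpolate along it:
\[
\mu_t=\iint\midm_t(a,b)\dd\pi(a,b).
\]

\begin{Thm}\label{thm:W2}
Let $\pi$ be the canonical coupling of $\mu_0$ and $\mu_1$ for $c(r)=r^2$.
For all $t\in[0,1]$,
\[
S(\mu_t)\geq(1-t)S(\mu_0)+tS(\mu_1)
+\frac{K_N}2\Bigl(t(1-t)W_2(\mu_0,\mu_1)^2-\iint v\bigl(t\,d(a,b)\bigr)\dd\pi\Bigr).
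\]
For every $N\geq2$ the constant $K_N$ is the best possible, even if $\pi$
may be chosen freely among the $W_2$-optimal couplings.
\end{Thm}

The rounding term $\iint v\dd\pi$ is at most $1/4$. The whole bracket is at
least $t(1-t)\iint d(a,b)(d(a,b)-1)\dd\pi\geq0$, by \eqref{eq:v} below.
Section~\ref{sec:opt} shows that the rounding term cannot be dropped and
that the coupling cannot be an arbitrary optimal one.

\subsection{Comparison with Hamming spheres}

The sphere $\Sigma_n=\{x\in X:\ \sum_i x_i=n\}$ has logarithmic size
$\beta(n)=\ln\binom Nn$. For integers $k,l\geq0$ with $1\leq k+l\leq N$,
define
\[
\Delta(k,l)=\min_{k\leq n\leq N-l}
\Bigl(\beta(n)-\frac l{k+l}\,\beta(n-k)-\frac k{k+l}\,\beta(n+l)\Bigr),
\]
and set $\Delta(0,0)=0$. For $0\leq r\leq N$ put
\[
\Delta_t(r)=\int_0^1\Delta\bigl(k_\theta(r),\,r-k_\theta(r)\bigr)\dd\theta .
\]
The next theorem is the source of all our inequalities.

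\begin{Thm}\label{thm:main}
Let $c$ be strictly increasing and strictly convex, and let $\pi$ be the
canonical coupling of $\mu_0$ and $\mu_1$ for $c$. For all $t\in[0,1]$,
\[
S(\mu_t)\geq(1-t)S(\mu_0)+tS(\mu_1)+\iint\Delta_t\bigl(d(a,b)\bigr)\dd\pi(a,b).
\]
Whenever $1\leq r\leq N$ and $tr$ is an integer, equality holds for the
uniform measures on two suitable spheres at distance $r$.
\end{Thm}

\begin{Cor}\label{cor:PL}
Let $t\in(0,1)$ and $f,g,h:X\to[0,\infty)$. Suppose that
\[
h(m)\geq f(a)^{1-t}g(b)^t\,e^{-\Delta_t(d(a,b))}
\]
whenever $m$ is a $t$-midpoint of $a$ and $b$. Then
$\sum h\geq(\sum f)^{1-t}(\sum g)^t$. Moreover, for nonempty
$A,B\subset X$,
\[
\ln\#M_t\geq(1-t)\ln\#A+t\ln\#B+\Delta_t\bigl(d(A,B)\bigr).
\]
\end{Cor}

\subsection{Limitations and open questions}

The constant in Theorem~\ref{thm:W2} is exact in each dimension, but the
one in Theorem~\ref{thm:BM} is shown to be optimal only to first order.
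The set $M_t$ contains the midpoints of all pairs, including pairs that no
optimal coupling uses, so a slightly larger constant may be valid for sets.

The entropic inequality of \cite[Theorem~2]{OV12} concerns the product
coupling $\mu_0\otimes\mu_1$ and has the gain $W_1(\mu_0,\mu_1)^2/(16N)$.
At $t=1/2$ our gain is at least $(W_2(\mu_0,\mu_1)^2-1)/(2N+2)$, which is
larger unless the two measures are close. Since the couplings differ,
Theorem~\ref{thm:W2} does not formally contain that inequality, and we do
not find the best constant for the product coupling.

Finally, we compare $\mu_t$ with the two endpoints only. We make no claim
that $t\mapsto S(\mu_t)$ is concave.

\section{Earlier approaches to the curvature of the hypercube}

This section places the results in context and credits the ideas we use.
The proofs do not depend on it.

\subsection{Exact midpoints}

The proof in \cite{OV12} encodes a pair of points by two complementary
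midpoints, and controls the ambiguity of this code by concentration of
measure. Halikias, Klartag and Slomka \cite{HKS21} showed that, without
the curvature term, two prescribed midpoints per pair suffice. Both
arguments treat $t$ and $1-t$ together.

The work closest to ours is Yancey's \cite{Yan17}. Besides the results
quoted in the introduction, he bounds a symmetrized set of $t$-midpoints
when $t$ is near $1/2$ and $d(A,B)$ is of order $N$. Toward displacement
convexity, he proves that some optimal coupling satisfies
\[
S(\mu_{1/2})\geq\frac13S(\mu_0)+\frac13S(\mu_1)
+\frac2{5N^3}W_2(\mu_0,\mu_1)^2-\frac23 .
\]
Theorem~\ref{thm:W2} establishes the weak displacement convexity that he
leaves open.

On $\mathbb Z$, Gozlan, Roberto, Samson and Tetali \cite{GRST21} proved
displacement convexity at $t=1/2$ by rounding the midpoint down and up
along the monotone coupling. Our family $k_\theta$ extends this pair of
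roundings. Bonciocat and Sturm \cite{BS09} proposed to work with
approximate geodesics in the space of measures. The curve in
Theorem~\ref{thm:W2} is of this kind: by construction,
$W_2(\mu_0,\mu_t)^2\leq t^2W_2(\mu_0,\mu_1)^2+1/4$, and symmetrically at
the other end.

\subsection{Other interpolations}

The coarse Ricci curvature of the hypercube is $2/(N+1)$
\cite{Oll09,OV12}, which is $K_N/2$ up to $O(N^{-3})$. Erbar and Maas
\cite{EM12} obtained curvature $2/N$ for a modified transport metric.

In \cite{GRST14}, in L\'eonard's zero-temperature Schr\"odinger bridges
\cite{Leo16}, and in Hillion's interpolations \cite{Hil14}, a particle
going from $a$ to $b$ has made a binomial number of steps by time $t$.
Along L\'eonard's bridges, whose couplings are $W_1$-optimal, Samson
\cite{Sam22} proved convexity of entropy on the hypercube with constant
$4/N$ for the cost $W_1^2$, and with constant $2/N$ for the cost $d(d-1)$.
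So the value $4/N$ already appears in his work. However, the binomial
interpolation charges every point of $[a,b]$, and these results do not
directly bound the set of midpoints.

Two ideas from this line of work reappear below. Selecting an optimal
coupling by an entropic criterion, so that the resulting process is Markov,
is the principle behind \cite{Leo16}. The relevance of the Motzkin--Straus
theorem \cite{MS65} to entropic curvature was observed by Rapaport and
Samson \cite{RS23}.

\section{Displacement convexity without curvature}\label{sec:flat}

We first prove Theorem~\ref{thm:main} with $0$ in place of $\Delta_t$,
keeping track of the terms that will later give the curvature. For random
variables, $S(Y)$ is the entropy of the law of $Y$, $S(Y|Z)$ is conditional
entropy, and $I(Y;Y'|Z)=S(Y|Z)-S(Y|Y',Z)\geq0$ is conditional mutual
information.

Fix $c$, $t$ and the canonical coupling $\pi$. We use $c$-optimality
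through the usual exchange inequality: if $(a,b)$ and $(a',b')$ lie in the
support of $\pi$, then
\begin{equation}\label{eq:exch}
c(d(a,b))+c(d(a',b'))\leq c(d(a,b'))+c(d(a',b)).
\end{equation}
Otherwise, moving a little mass from the first two pairs to the other two
would lower the cost.

Let $(a,b)$ have law $\pi$ and let $r=d(a,b)$. Given $(a,b)$, let
$(i_1,\dots,i_r)$ be a uniformly random ordering of $D(a,b)$. Let $x_p$ be
the point obtained from $a$ by flipping the coordinates $i_1,\dots,i_p$.
Then $x_0=a,x_1,\dots,x_r=b$ is a random geodesic. Put
$m_\theta=x_{k_\theta(r)}$. If $\theta$ is uniform and independent of the
geodesic, the resulting point has law $\mu_t$.

A \emph{staircase} is a function $\kappa$ on $\{0,\dots,N\}$ with
$\kappa(0)=0$ and with all increments in $\{0,1\}$. For each fixed
$\theta$, both $k_\theta(r)$ and $r-k_\theta(r)$ are staircases as
functions of $r$.

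\begin{Prop}[Gluing at an intermediate point]\label{prop:glue}
Let $\kappa$ be a staircase and $m=x_{\kappa(r)}$. Then
\[
S(m)\geq S(a,m)+S(m,b)-S(a,b)-\E\ln\binom r{\kappa(r)} .
\]
\end{Prop}

\begin{proof}
Given $m$, let $(a',b')$ be a conditionally independent copy of $(a,b)$.
Write $k=d(a,m)$ and $l=d(m,b)$, and define $k',l'$ and $r'=k'+l'$ in the
same way from $(a',b')$. Both $k=\kappa(r)$ and $l=r-\kappa(r)$ are
nondecreasing functions of $r$, so $(k-k')(l-l')\geq0$. Hence $k+l'$ and
$k'+l$ lie between $r$ and $r'$, and their sum is $r+r'$. By
\eqref{eq:exch}, the triangle inequality and the convexity of $c$,
\[
\begin{aligned}
c(r)+c(r')&\leq c(d(a,b'))+c(d(a',b))\\
&\leq c(k+l')+c(k'+l)\leq c(r)+c(r').
\end{aligned}
\]
All three inequalities are therefore equalities. Since $c$ is strictly
increasing, $d(a,b')=k+l'$ and $d(a',b)=k'+l$. Since $c$ is strictly
convex, $k=k'$ or $l=l'$. Thus the pairs $(k,l')$ and $(k',l)$ are the
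pairs $(k,l)$ and $(k',l')$ in some order.

This has two consequences. First, $m$ lies in $[a,b']$, at distance
$\kappa(d(a,b'))$ from $a$. Second, $d(a,b')$ and $d(a',b)$ are $r$ and
$r'$ in some order. As $(a,b')$ and $(a',b)$ have the same law, $d(a,b')$
has the law of $r$. The law of $(a,b')$ is then a $c$-optimal coupling of
$\mu_0$ and $\mu_1$, and the choice of $\pi$ gives $S(a,b')\leq S(a,b)$.
By conditional independence, and by counting the possible values of $m$
given $(a,b')$,
\[
S(a,m)+S(m,b)-S(m)=S(a,m,b')\leq S(a,b')+\E\ln\binom r{\kappa(r)} .
\]
The claim follows.
\end{proof}

The length $r$ is random, and conditioning on it costs entropy. The next
lemma shows that random rounding recovers this cost. It is an instance of
Shearer's inequality \cite{CGFS86}, with the usual proof.

\begin{Lem}[Entropy of a rounded length]\label{lem:round}
For any finite random variable $Y$,
\[
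\begin{aligned}
\int_0^1S\bigl(k_\theta(r)\,|\,Y\bigr)\dd\theta&\geq t\,S(r|Y),\\
\int_0^1S\bigl(r-k_\theta(r)\,|\,Y\bigr)\dd\theta&\geq(1-t)\,S(r|Y).
\end{aligned}
\]
\end{Lem}

\begin{proof}
Let $\eta_p=\mathbf 1_{r\geq p}$ and
$s_p=S(\eta_p|Y,\eta_1,\dots,\eta_{p-1})$ for $1\leq p\leq N$, so that
$\sum_p s_p=S(r|Y)$. Let $\kappa$ be a staircase and let $P$ be the set of
those $p$ with $\kappa(p)>\kappa(p-1)$. Then
$\kappa(r)=\sum_{p\in P}\eta_p$. Since $\eta_p$ is nonincreasing in $p$,
this sum determines $(\eta_p)_{p\in P}$. Conditioning reduces entropy, so
the chain rule gives
\[
S(\kappa(r)|Y)\geq\sum_{p\in P}s_p=\sum_{p=1}^N\bigl(\kappa(p)-\kappa(p-1)\bigr)s_p .
\]
Apply this to the two staircases in the statement. Their increments have
means $t$ and $1-t$ with respect to $\theta$.
\end{proof}

We can now reduce to geodesics of one length. For each $\rho$ with
$\P(r=\rho)>0$ and each $0\leq k\leq\rho$, define
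\[
\begin{aligned}
F_\rho(k)&=S(x_k\,|\,a,\,r=\rho)+S(x_k\,|\,b,\,r=\rho)-\ln\binom\rho k,\\
G_\rho(k)&=F_\rho(k)-\Bigl(1-\frac k\rho\Bigr)F_\rho(0)-\frac k\rho\,F_\rho(\rho),
\end{aligned}
\]
with the convention $G_0(0)=0$. Here the entropies are computed under
$\P(\,\cdot\,|\,r=\rho)$. Note that $\E F_r(0)=S(a|b,r)$ and
$\E F_r(r)=S(b|a,r)$.

\begin{Prop}[Reduction to a fixed length]\label{prop:red}
We have
\[
\int_0^1S(m_\theta)\dd\theta\geq(1-t)S(\mu_0)+tS(\mu_1)
+\int_0^1\E\,G_r\bigl(k_\theta(r)\bigr)\dd\theta .
\]
\end{Prop}

\begin{proof}
Fix $\theta$ and write $k=k_\theta(r)$, $m=m_\theta$. The variable $k$ is a
function of $(a,m)$, and it is also a function of $r$. Therefore
\[
S(m|a)=S(k|a)+S(m|a,k)\geq S(k|a)+S(m|a,r).
\]
In the same way, $S(m|b)\geq S(r-k|b)+S(m|b,r)$.
Proposition~\ref{prop:glue} now gives
\[
S(m)\geq S(a)+S(b)-S(a,b)+S(k|a)+S(r-k|b)+\E F_r(k).
\]
We integrate in $\theta$. Since $k_\theta(\rho)$ has mean $t\rho$,
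\[
\int_0^1\E F_r(k)\dd\theta=(1-t)S(a|b,r)+tS(b|a,r)+\int_0^1\E\,G_r(k)\dd\theta .
\]
By Lemma~\ref{lem:round}, the terms $S(k|a)$ and $S(r-k|b)$ contribute at
least $tS(r|a)$ and $(1-t)S(r|b)$. As $r$ is a function of $(a,b)$, we have
$S(r|a)+S(b|a,r)=S(b|a)$ and $S(r|b)+S(a|b,r)=S(a|b)$. It remains to note
that
\[
S(a)+S(b)-S(a,b)+tS(b|a)+(1-t)S(a|b)=(1-t)S(a)+tS(b).\qedhere
\]
\end{proof}

\begin{Lem}[Second differences]\label{lem:second}
Under $\P(\,\cdot\,|\,r=\rho)$, for $1\leq p\leq\rho-1$,
\begin{multline*}
2F_\rho(p)-F_\rho(p-1)-F_\rho(p+1)\\
=I(i_p;i_{p+1}\,|\,a,i_1,\dots,i_{p-1})
+I(i_p;i_{p+1}\,|\,b,i_{p+2},\dots,i_\rho).
\end{multline*}
\end{Lem}

\begin{proof}
Given $(a,x_p)$, the first $p$ flips come in a uniformly random order, and
likewise for the last $\rho-p$ flips given $(x_p,b)$. Hence
\[
\begin{aligned}
\phi(p)&:=S(i_1,\dots,i_p\,|\,a)=S(x_p|a)+\ln p!\,,\\
\psi(p)&:=S(i_{p+1},\dots,i_\rho\,|\,b)=S(x_p|b)+\ln(\rho-p)!\,,
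\end{aligned}
\]
and $F_\rho=\phi+\psi-\ln\rho!$. By the chain rule,
\[
2\phi(p)-\phi(p-1)-\phi(p+1)
=S(i_p\,|\,a,i_1,\dots,i_{p-1})-S(i_{p+1}\,|\,a,i_1,\dots,i_p).
\]
The flips are exchangeable given $(a,b)$, so $i_p$ may be replaced by
$i_{p+1}$ in the first term on the right. This gives the first mutual
information. The same computation from the end $b$ treats $\psi$.
\end{proof}

In particular $F_\rho$ is concave, so $G_\rho\geq0$. Entropy is concave as
well, so $S(\mu_t)\geq\int_0^1S(m_\theta)\dd\theta$. With
Proposition~\ref{prop:red}, this proves
$S(\mu_t)\geq(1-t)S(\mu_0)+tS(\mu_1)$.

\section{Information shared by two successive flips}

A geodesic never flips the same coordinate twice, so $i_p$ and $i_{p+1}$
cannot be independent. The following lemma quantifies this. It is an
entropic form of a weighted Motzkin--Straus inequality. The bound on the
quadratic form is the argument of \cite{MS65}, used with weights as in
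Brada\v c \cite{Bra22}; see also \cite{MT22}, and \cite{CY24} for the link
between entropy and Tur\'an's theorem.

\begin{Lem}\label{lem:MS}
Let $(i,j)$ be a pair of random elements of a finite set. Suppose that
$i\neq j$ almost surely and that $(j,i)$ has the same law as $(i,j)$. Let
$\deg(y)$ be the number of $z$ with $\P(i=y,\,j=z)>0$. Then
\[
I(i;j)\geq\E\ln\Bigl(1+\frac1{\deg(i)}\Bigr).
\]
\end{Lem}

\begin{proof}
Let $V$ be the set of values taken by $i$ with positive probability, and
write $y\sim z$ if $\P(i=y,\,j=z)>0$. This defines a graph on $V$ with no
loops and no isolated vertices. Put $w_y=(1+1/\deg(y))^{1/2}$. For a
probability vector $q$ on $V$, let
\[
Q(q)=\sum_{y\sim z}w_yw_zq_yq_z ,
\]
the sum being over ordered pairs.

We claim that $Q\leq1$. Take a maximizer $q$ with the smallest possible
support. If two distinct vertices of the support were not adjacent, $Q$
would be affine in the amount of mass moved from one to the other. We could
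then empty one of them without decreasing $Q$. So the support is a clique,
of size $s$ say. If $s=1$, then $Q(q)=0$. If $s\geq2$, each vertex of the
support has degree at least $s-1$, and
\[
Q(q)\leq\frac s{s-1}\Bigl(1-\sum_yq_y^2\Bigr)\leq1 .
\]

Now let $q$ be the law of $i$, and let $q_{yz}=\P(i=y,\,j=z)$. By symmetry
and Jensen's inequality,
\[
\E\ln\Bigl(1+\frac1{\deg(i)}\Bigr)-I(i;j)
=\E\ln\frac{w_iw_jq_iq_j}{q_{ij}}\leq\ln Q(q)\leq0 .\qedhere
\]
\end{proof}

\section{Positively curved displacement convexity}\label{sec:curved}

We begin with some facts about the function $\Delta$. For
$1\leq n\leq N-1$ let
\[
\lambda(n)=2\beta(n)-\beta(n-1)-\beta(n+1)
=\ln\Bigl(1+\frac1n\Bigr)+\ln\Bigl(1+\frac1{N-n}\Bigr).
\]
The function $\lambda$ is convex and symmetric about $N/2$. So it is
nonincreasing up to $n_*=\lfloor N/2\rfloor$ and nondecreasing from $n_*$
on, and its minimum is $\lambda(n_*)=K_N$.

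For $\rho\geq1$ and any function $f$ on $\{0,\dots,\rho\}$,
\begin{equation}\label{eq:green}
f(k)-\Bigl(1-\frac k\rho\Bigr)f(0)-\frac k\rho f(\rho)
=\sum_{p=1}^{\rho-1}\gamma(k,p)\bigl(2f(p)-f(p-1)-f(p+1)\bigr),
\end{equation}
where $\gamma(k,p)=\min(k,p)\,(\rho-\max(k,p))/\rho\geq0$. Indeed, both
sides vanish at $k=0$ and $k=\rho$, and they have the same second
differences. Taking $f(k)=k(\rho-k)/2$ shows that
$\sum_p\gamma(k,p)=k(\rho-k)/2$. Taking $f(k)=\beta(j+k)$ shows that
\begin{equation}\label{eq:Delta}
\Delta(k,\rho-k)=\min_{0\leq j\leq N-\rho}\ \sum_{p=1}^{\rho-1}\gamma(k,p)\,\lambda(j+p).
\end{equation}

\begin{Lem}\label{lem:Delta}
The function $\Delta_t$ is nondecreasing, and
\[
\Delta_t(r)\geq\frac{K_N}2\bigl(t(1-t)r^2-v(tr)\bigr).
\]
\end{Lem}

\begin{proof}
The quantity minimized in the definition of $\Delta(k,l)$ is the height at
$n$ of the concave function $\beta$ above its chord over $[n-k,n+l]$.
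Increasing $k$ or $l$ can only increase this height, and it shrinks the
range of $n$. So $\Delta$ is nondecreasing in each variable. Since
$k_\theta(r)$ and $r-k_\theta(r)$ are nondecreasing in $r$, so is
$\Delta_t$.

By \eqref{eq:Delta}, $\Delta(k,l)\geq K_Nkl/2$. Finally, the mean of
$k_\theta(r)(r-k_\theta(r))$ is $t(1-t)r^2-v(tr)$.
\end{proof}

The number $v(y)$ is the least variance of an integer-valued random
variable with mean $y$. By adding independent variables, we see that $v$ is
subadditive. As $v(t)=t(1-t)$, for all integers $r,e\geq0$ we have
\begin{equation}\label{eq:v}
v(tr)\leq t(1-t)r,\qquad v(t(r+e))\leq v(tr)+t(1-t)e .
\end{equation}

We return to the random geodesic of Section~\ref{sec:flat}. Fix
$\rho\geq2$ with $\P(r=\rho)>0$, and condition on $r=\rho$. Let $\Gamma$ be
the set of pairs at distance $\rho$ in the support of $\pi$. Define
\[
\begin{aligned}
\Out(a,x)&=\bigcup\,\{D(x,b'):\ (a,b')\in\Gamma,\ x\in[a,b']\},\\
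\In(x,b)&=\bigcup\,\{D(a',x):\ (a',b)\in\Gamma,\ x\in[a',b]\}.
\end{aligned}
\]
Given $(a,i_1,\dots,i_p)$, the possible values of $i_{p+1}$ are exactly the
elements of $\Out(a,x_p)$. Given $(b,i_{p+1},\dots,i_\rho)$, the possible
values of $i_p$ are exactly the elements of $\In(x_p,b)$.

\begin{Lem}[No direction is both incoming and outgoing]\label{lem:inout}
Almost surely, for $1\leq p\leq\rho-1$, the sets $\Out(a,x_p)$ and
$\In(x_p,b)$ are nonempty and disjoint. The numbers $n_p=\#\In(x_p,b)$
satisfy
\[
1\leq n_1<n_2<\dots<n_{\rho-1}\leq N-1 .
\]
\end{Lem}

\begin{proof}
The two sets contain $i_{p+1}$ and $i_p$ respectively. Suppose that they
share an element. It then lies in $D(x_p,b')\cap D(a',x_p)$, for some pairs
$(a,b')$ and $(a',b)$ in $\Gamma$ with $x_p\in[a,b']\cap[a',b]$. We have
$d(a',x_p)=p$ and $d(x_p,b')=\rho-p$. The shared coordinate is flipped
twice on the way from $a'$ to $b'$ through $x_p$, so $d(a',b')\leq\rho-2$.
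Thus
\[
c(d(a,b))+c(d(a',b'))<2c(\rho)=c(d(a,b'))+c(d(a',b)).
\]
This contradicts \eqref{eq:exch} for the pairs $(a,b')$ and $(a',b)$. So
the sets are disjoint, and $1\leq n_p\leq N-1$.

If $x_p\in[a',b]$, then $x_{p+1}\in[a',b]$ as well, and $D(a',x_{p+1})$ is
the disjoint union of $D(a',x_p)$ and $\{i_{p+1}\}$. Hence
$\In(x_{p+1},b)$ contains both $\In(x_p,b)$ and the new element $i_{p+1}$.
\end{proof}

\begin{Prop}\label{prop:fixed}
For every $\rho$ with $\P(r=\rho)>0$ and every $0\leq k\leq\rho$, we have
$G_\rho(k)\geq\Delta(k,\rho-k)$.
\end{Prop}

\begin{proof}
For $\rho\leq1$ both sides vanish, so let $\rho\geq2$. Conditionally on
$(a,i_1,\dots,i_{p-1})$, the pair $(i_p,i_{p+1})$ satisfies the hypotheses
of Lemma~\ref{lem:MS}, and the degree of $i_p$ is $\#\Out(a,x_p)$. This is
at most $N-n_p$ by Lemma~\ref{lem:inout}. Conditionally on
$(b,i_{p+2},\dots,i_\rho)$, the pair $(i_{p+1},i_p)$ also satisfies these
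hypotheses, and the degree of $i_{p+1}$ is $n_p$. Lemma~\ref{lem:second}
therefore gives
\[
2F_\rho(p)-F_\rho(p-1)-F_\rho(p+1)\geq\E\lambda(n_p).
\]
By \eqref{eq:green},
\[
G_\rho(k)\geq\E\sum_{p=1}^{\rho-1}\gamma(k,p)\,\lambda(n_p).
\]

We bound the sum for each outcome, by replacing the $n_p$ with consecutive
integers. Let $q$ be the number of indices $p$ with $n_p\leq n_*$, and put
$j=n_*-q$. The $n_p$ are distinct elements of $\{1,\dots,N-1\}$, so
$q\leq n_*$ and $\rho-1-q\leq N-1-n_*$. That is, $0\leq j\leq N-\rho$.
Since $n_p$ is strictly increasing,
\[
n_p\leq j+p\leq n_*\quad\text{for }p\leq q,
\qquad
n_p\geq j+p>n_*\quad\text{for }p>q .
\]
In both cases $\lambda(n_p)\geq\lambda(j+p)$. By \eqref{eq:Delta}, the sum
is at least $\Delta(k,\rho-k)$.
\end{proof}

Propositions~\ref{prop:red} and~\ref{prop:fixed} together give
\begin{equation}\label{eq:strong}
\int_0^1S(m_\theta)\dd\theta\geq(1-t)S(\mu_0)+tS(\mu_1)+\E\Delta_t(r).
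\end{equation}
The left side is at most $S(\mu_t)$, which proves the inequality in
Theorem~\ref{thm:main}. The inequality in Theorem~\ref{thm:W2} follows from
Lemma~\ref{lem:Delta}, because $\E r^2=W_2(\mu_0,\mu_1)^2$ when
$c(r)=r^2$. The optimality statements are proved in Section~\ref{sec:opt}.

\section{Positively curved Brunn--Minkowski inequalities}

In this section we take $c(r)=r^2$.

\begin{proof}[Proof of Corollary~\ref{cor:PL}]
We may assume that neither $f$ nor $g$ vanishes identically. Let $\mu_0$
and $\mu_1$ be proportional to $f$ and $g$. By Jensen's inequality,
$\ln\sum h\geq S(\mu_t)+\int\ln h\dd\mu_t$. We apply
Theorem~\ref{thm:main} to the first term and the hypothesis to the second.
The terms in $\Delta_t$ cancel, and we are left with
\[
\ln\sum h\geq(1-t)\Bigl(S(\mu_0)+\int\ln f\dd\mu_0\Bigr)
+t\Bigl(S(\mu_1)+\int\ln g\dd\mu_1\Bigr).
\]
The two brackets equal $\ln\sum f$ and $\ln\sum g$. For the statement on
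sets, take $f=\mathbf 1_A$, $g=\mathbf 1_B$ and
$h=e^{-\Delta_t(d(A,B))}\mathbf 1_{M_t}$. The hypothesis holds because
$\Delta_t$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:far}]
We have $\Delta_{1/2}(d(A,B))\geq\Delta_{1/2}(2s)=\Delta(s,s)$. Take $k=s$
and $\rho=2s$ in \eqref{eq:Delta}. The sum there is convex in $j$ and
invariant under $j\mapsto N-2s-j$, so it is smallest at $j=n-s$. Thus
$\Delta(s,s)=\beta(n)-\beta(n-s)$, and Corollary~\ref{cor:PL} applies.
\end{proof}

Corollary~\ref{cor:PL} and Lemma~\ref{lem:Delta} give Theorem~\ref{thm:BM}
up to a rounding term. To remove that term, we use the entropy that was
given up in passing from $S(\mu_t)$ to the average of $S(m_\theta)$.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:BM}]
Let $\mu_0$ and $\mu_1$ be uniform on $A$ and $B$. Write $\delta=d(A,B)$,
$\tau=t(1-t)$ and $\sigma=v(t\delta)$. Let $\theta$ be uniform and
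independent of the geodesic, and let $m=m_\theta$. Then $m\in M_t$, and
$S(m)=\int_0^1S(m_\theta)\dd\theta+I(m;\theta)$. By \eqref{eq:strong} and
Lemma~\ref{lem:Delta}, it is enough to prove that
\begin{equation}\label{eq:goal}
I(m;\theta)+\frac{K_N}2\,\E\bigl[\tau r^2-v(tr)-\tau\delta^2\bigr]\geq0 .
\end{equation}
Write $r=\delta+e$, where $e\geq0$ is an integer. By \eqref{eq:v},
\[
\tau r^2-v(tr)-\tau\delta^2\geq\tau(2\delta e+e^2-e)-\sigma\geq(2e-1)\sigma .
\]
Put $u=\P(e=0)-\P(e\geq2)$. The expectation in \eqref{eq:goal} is then at
least
\[
\sigma\bigl(-\P(e=0)+\P(e=1)+3\P(e\geq2)\bigr)=\sigma(1-2u).
\]
This settles the case where $\sigma=0$ or $u\leq1/2$.

Assume now that $\sigma>0$ and $u>1/2$. Let $\alpha=\{t\delta\}\in(0,1)$,
so that $\sigma=\alpha(1-\alpha)$. Consider the indicators
\[
U=\mathbf 1_{\theta\geq1-\alpha},\qquad
Z=\mathbf 1_{d(m,A)>\lfloor t\delta\rfloor}.
\]
Since $a\in A$ and $d(b,A)\geq\delta$, along the geodesic we have
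\[
p-e\leq d(x_p,A)\leq p .
\]
Fix the geodesic, and change $\theta$ from a value below $1-\alpha$ to a
value at least $1-\alpha$. The point $m$ cannot move backward along the
geodesic. If $e=0$, then $d(x_p,A)=p$, and $Z$ changes from $0$ to $1$. If
$e=1$, then $d(x_p,A)$ is nondecreasing in $p$, and $Z$ does not decrease.
If $e\geq2$, then $Z$ decreases by at most $1$. Averaging over the geodesic
and the two values of $\theta$, we get
\[
\P(Z=1\,|\,U=1)-\P(Z=1\,|\,U=0)\geq u .
\]
The two conditional probabilities differ from $\P(Z=1)$ by at least
$(1-\alpha)u$ and $\alpha u$ respectively. Pinsker's inequality gives
\[
I(m;\theta)\geq I(Z;U)\geq2\alpha(1-\alpha)^2u^2+2(1-\alpha)\alpha^2u^2=2\sigma u^2 .
\]
Finally, $u^2\geq2u-1>0$ and $K_N\leq2\ln2<4$. Hence
$I(m;\theta)\geq\frac{K_N}2\sigma(2u-1)$, which proves \eqref{eq:goal}.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Measures}

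Let $1\leq r\leq N$, and suppose that $k=tr$ is an integer. Put $l=r-k$,
and let $n$ attain the minimum defining $\Delta(k,l)$. Take $\mu_0$ and
$\mu_1$ uniform on $\Sigma_{n-k}$ and $\Sigma_{n+l}$. A point $a$ of the
first sphere and a point $b$ of the second are at distance at least $r$,
with equality exactly when $a\leq b$ coordinatewise. The uniform measure on
such pairs is a coupling, so every $c$-optimal coupling is carried by them.
Their $t$-midpoints all lie in $\Sigma_n$. For every $c$-optimal coupling,
therefore,
\[
S(\mu_t)\leq\beta(n)=(1-t)S(\mu_0)+tS(\mu_1)+\Delta_t(r).
\]
This gives the equality case of Theorem~\ref{thm:main}.

For $r=2$ and $t=1/2$, we have $\Delta_t(r)=\Delta(1,1)=K_N/2$, while the
bracket in Theorem~\ref{thm:W2} equals $1$. So $K_N$ cannot be increased in
that theorem.

\subsection{Sets}

Fix $t\in(0,1)$ and let $N$ be large. By Stirling's formula,
\[
\beta(n)=N\ln2-\frac2N\Bigl(n-\frac N2\Bigr)^2+O(\ln N)
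\]
uniformly for $|n-N/2|\leq N^{3/4}+1$. Let
$\delta=\lfloor N^{3/4}\rfloor$ and $j=\lfloor N/2-t\delta\rfloor$. Take
$A=\Sigma_j$ and $B=\Sigma_{j+\delta}$, so that $d(A,B)=\delta$. Since
$\#M_t\leq2^N$,
\[
\ln\#M_t-(1-t)\ln\#A-t\ln\#B\leq\frac2N\,t(1-t)\,\delta^2+O(\ln N).
\]
Dividing by $t(1-t)\delta^2/2$ proves the last assertion of
Theorem~\ref{thm:BM}.

For Theorem~\ref{thm:far}, take $A=\Sigma_{n-s}$ and $B=\Sigma_{n+s}$. The
lower bound is then $\binom{2n}n$, whereas
$\#M_{1/2}\leq4^n\leq\sqrt{2N}\binom{2n}n$. When $s=n$, the two sets are
antipodal points and $M_{1/2}=\Sigma_n$.

\subsection{The rounding term and the choice of coupling}

Let $\mu_0$ and $\mu_1$ be carried by the two ends of one edge, with masses
$(\frac12,\frac12)$ and $(\frac12-\varepsilon,\frac12+\varepsilon)$. Then
$W_2(\mu_0,\mu_1)^2=\varepsilon$. All midpoints lie on this edge, so
$S(\mu_t)\leq\ln2$ and the entropy gain is $O(\varepsilon^2)$. Without the
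rounding term, Theorem~\ref{thm:W2} would thus fail for every positive
constant.

That some optimal couplings violate displacement convexity is due to Yancey
\cite{Yan17}. Here is a small example, in $\{0,1\}^3\times\{0,1\}^3$. Let
$e_1,e_2,e_3$ be the unit vectors, let $\mathbf 1=(1,1,1)$, and put
$\bar e_i=\mathbf 1-e_i$. Choose $i$ and $j$ independently and uniformly in
$\{1,2,3\}$. Then take, with probability $1/2$ each,
\[
a=(0,\bar e_j),\ \ b=(\bar e_i,\bar e_j)
\qquad\text{or}\qquad
a=(e_i,e_j),\ \ b=(e_i,\mathbf 1).
\]
We always have $a\in\Sigma_2$, $b\in\Sigma_4$ and $d(a,b)=2$, so this
coupling is $c$-optimal for every $c$ as above. Both marginals have entropy
$\ln(6\sqrt3)$. Every midpoint has the form $(e_{i'},\bar e_{j'})$, so the
midpoint measure has entropy at most $\ln9<\ln(6\sqrt3)$.

\end{document}
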